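\documentclass[aps,prd,nofootinbib,secnumarabic]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Optimal unitarity bounds on flavour changing neutral Yukawa couplings\\
and their effect on Higgs boson to $\gamma Z$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The couplings $y_{L,R}^{tT}$ of the Higgs boson to the top quark and a vector-like quark $T$ have so far been bounded, independently of the $T$ width, through $h\to\gamma Z$ and $gg\to hh$. We show that the Higgs coupling $\kappa_V$ to weak bosons gives stronger bounds. In a renormalizable model with any number of vector-like quarks, scalar doublets and scalar singlets, tree-level unitarity confines every quark Yukawa coupling of $h$ to within $\varepsilon=\sqrt{4\pi(1-\kappa_V^2)/3}$ of a value fixed by $\kappa_V$, the quark masses and the $Z$ couplings. No other coupling is switched off, and the constant is optimal. For one singlet $T$ and any number of singlet scalars, the allowed region is exactly an ellipsoid. At $m_T=400$~GeV and $s_L=0.2$, existing data confine the complex couplings $y_L^{tT}$ and $y_R^{tT}$ simultaneously to discs of radius $0.88$ and $0.18$. The di-Higgs projection for the high-luminosity LHC is $1.4$ for one coupling at a time. In the same models, two sum rules express $y_{L,R}^{tT}$ through flavour diagonal Higgs couplings; with $CP$ conservation they will fix $y_R^{tT}$ to $\pm0.03$. We also bound the flavour changing loops in $h\to\gamma Z$ for any number of singlet quarks. They lie below the sensitivity of the high-luminosity LHC if $\kappa_V$ remains compatible with one.
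\end{abstract}

\maketitle

\section{Introduction}
Many extensions of the standard model (SM) contain vector-like quarks (VLQs) that mix with the top quark~\cite{Aguilar}. The mixing generates the flavour changing neutral (FCN) vertices $TtZ$ and $Tth$. The first is fixed by the mixing angles. The second, the FCN Yukawa (FCNY) vertex, also depends on the scalar sector. Direct searches constrain it only if the decay modes of $T$ are known, and exotic decays weaken these searches considerably~\cite{Cacciapaglia}. Bounds that do not depend on the $T$ width are therefore valuable.

He proposed $h\to\gamma Z$ for this purpose~\cite{He1}, treating the two complex couplings $y_{L,R}^{tT}$ as free parameters. For $m_T=400$~GeV and mixing $s_L=0.2$, the high-luminosity LHC (HL-LHC) would limit their real parts to about $1.5$--$3$. This holds at $1\sigma$ and mainly for positive values; at $2\sigma$ the unitarity bound $|y_{L,R}^{tT}|\le\sqrt{8\pi}$ is stronger. His later study of $gg\to hh$~\cite{He2} gives the best width-independent collider limits that we know of. At the HL-LHC and $2\sigma$ they are $1.40$ for one parameter at a time, $2.09$ after marginalization, and $0.4$ in the most favourable directions. Off-diagonal loops in $h\to\gamma Z$ are also studied in Refs.~\cite{Azatov,Hue,Boto}.

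References~\cite{He1,He2} justify free FCNY couplings by allowing many new scalars. We show that the freedom gained in this way is limited, however many scalars there are. Our results are the following.
\begin{enumerate}
\item A bound on all quark Yukawa couplings of $h$ in terms of $\kappa_V$, valid for any number of VLQs in any electroweak representation, Eq.~\eqref{eq:main}.
\item The exact allowed region for one singlet $T$ and any number of singlet scalars, which is the setting of Ref.~\cite{He1}, Eqs.~\eqref{eq:sumrules} and~\eqref{eq:ellipsoid}.
\item A bound for the simplified model that assumes only a cutoff, Eq.~\eqref{eq:cutoff}.
\item An upper limit on the FCN loops in $h\to\gamma Z$ that is uniform in the number of singlet quarks, Eq.~\eqref{eq:ceiling}.
\end{enumerate}

Several ingredients are known. Coupling sum rules go back to Refs.~\cite{Cornwall,Gunion}, and related formulas for multi-Higgs and VLQ models appear in Refs.~\cite{Bento,Bizot,VLQsum}. Unitarity bounds on Yukawa couplings were introduced in Ref.~\cite{Chanowitz}. The partial waves for one real or complex scalar, with colour, are given in Ref.~\cite{Allwicher}. Item 3 is a matrix version of the Appelquist--Chanowitz bound~\cite{Appelquist,Maltoni}. The dependence of Yukawa couplings on the scalar mixing angle is used for models with one singlet in Refs.~\cite{ElHedri,Dolan,Matsuoka}. To our knowledge, the bound for arbitrary field content, its optimal constant, the exact region and the limit on $h\to\gamma Z$ are new.

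Section~\ref{sec:frame} defines the models and derives the sum rules. Section~\ref{sec:constraints} gives the constraints, and Sec.~\ref{sec:width} treats $h\to\gamma Z$. Numbers and comparisons are in Sec.~\ref{sec:num}, and Sec.~\ref{sec:sum} concludes. The partial waves and loop functions are derived in the appendices.

\section{Framework of flavour changing neutral couplings}\label{sec:frame}
\subsection{UV complete models}
\subsubsection{General quark and scalar content}
Let class G consist of the renormalizable theories with the SM gauge group in which
\begin{itemize}
\item the quarks are colour triplets in arbitrary electroweak multiplets;
\item the scalars are colour singlets, and only neutral singlets and doublets of hypercharge $1/2$ have vacuum expectation values (VEVs).
\end{itemize}
The number of fields is arbitrary, and $CP$ may be violated.

Collect the mass eigenstates of charge $Q=2/3$ in a vector $\psi$, and let $\phi_a$ be the canonically normalized real neutral scalars. Then
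\begin{align}\label{eq:L}
\mathcal L\supset-\Big[\bar\psi_L\Big(M+\sum_a\phi_aY^a\Big)\psi_R+\mathrm{h.c.}\Big]
+\frac{e}{s_Wc_W}Z_\mu\sum_{P=L,R}\bar\psi_P\gamma^\mu(\mathcal T_P-Qs_W^2)\psi_P .
\end{align}
Here $M=\mathrm{diag}(m_i)$, and $\mathcal T_{L,R}$ are the matrices of the third isospin component in the mass basis.

Rotate the doublets so that only one of them, $\Phi$, has a VEV, and set $\phi_0=\sqrt2\,\mathrm{Re}\,\Phi^0-v$. Only $\phi_0$ couples linearly to $WW$ and $ZZ$. The Higgs boson and its Yukawa matrix $Y$ are therefore
\begin{align}\label{eq:h}
h=\kappa_V\phi_0+\sum_{a\neq0}n_a\phi_a,\qquad
Y=\kappa_VY^0+\sum_{a\ne0}n_aY^a,\qquad \sum_{a\neq0}n_a^2=1-\kappa_V^2,
\end{align}
with real $n_a$.

The matrix $Y^0$ is not free. Write $M=M_S+vY^0$, where $M_S$ contains the bare masses and singlet VEVs, and define $\nabla A=\mathcal T_LA-A\mathcal T_R$. Isospin conservation gives $\nabla M_S=0$. It also gives $Y^0=Y_++Y_-$ with $\nabla Y_\pm=\pm\frac12Y_\pm$, the two terms coming from $\Phi^0$ and its conjugate. Hence $\nabla^2M=vY^0/4$, that is,
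\begin{align}\label{eq:Y0}
Y^0=\frac4v\left(\mathcal T_L^2M-2\mathcal T_LM\mathcal T_R+M\mathcal T_R^2\right).
\end{align}
All remaining freedom in $Y$ is contained in
\begin{align}\label{eq:D}
D\equiv Y-\kappa_VY^0=\sum_{a\neq0}n_aY^a .
\end{align}

\subsubsection{Singlet quarks and singlet scalars}
If all new quarks are singlets, then $\mathcal T_R=0$ and $\mathcal T_L=X/2$, where $X$ projects onto the left-handed doublet components. Equation~\eqref{eq:Y0} becomes $Y^0=XM/v$. We define $s_L^2=1-X_{tt}$ and $c_L^2=X_{tt}$.

Let class S be the part of class G in which all new quarks are singlets of charge $2/3$ and all new scalars are neutral singlets. A singlet scalar cannot couple a doublet quark to a singlet quark, so $XY^a=0$ for each singlet. The Goldstone boson has $n_a=0$. Thus
\begin{align}\label{eq:XD}
XD=0\qquad\text{in class S}.
\end{align}

\subsection{Simplified model}
Following Ref.~\cite{He1}, we write the FCNY vertex as $h\,\bar t(y_L^{tT}\omega_-+y_R^{tT}\omega_+)T+\mathrm{h.c.}$, with $\omega_\pm=(1\pm\gamma^5)/2$. We drop the superscript $tT$ when there is one $T$. In our notation
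\begin{align}
y_L^{tT}=-Y_{Tt}^*,\qquad y_R^{tT}=-Y_{tT},\qquad \kappa_f+i\tilde\kappa_f=\frac{v}{m_f}Y_{ff}\quad(f=t,T).
\end{align}
The departures from $\kappa_VY^0$ are $\delta y_L^{tT}=-D_{Tt}^*$ and $\delta y_R^{tT}=-D_{tT}$.

For one singlet $T$ mixing with the third generation, $X=aa^{\mathsf T}$ with $a=(c_L,s_L)^{\mathsf T}$. Then
\begin{align}\label{eq:delta}
\delta y_L=y_L+\kappa_V\frac{m_t}{v}s_Lc_L,\qquad
\delta y_R=y_R+\kappa_V\frac{m_T}{v}s_Lc_L .
\end{align}
In class S, Eq.~\eqref{eq:XD} reads $a^{\mathsf T}Y=\kappa_Va^{\mathsf T}M/v$. For $s_Lc_L\ne0$ its two components give
\begin{align}\label{eq:sumrules}
\boxed{\;y_L=-\frac{c_L}{s_L}\frac{m_t}{v}(\kappa_V-\kappa_t+i\tilde\kappa_t),\qquad
y_R=-\frac{s_L}{c_L}\frac{m_T}{v}(\kappa_V-\kappa_T-i\tilde\kappa_T).\;}
\end{align}
These sum rules hold at tree level for any number of singlets and any scalar potential. The one-singlet couplings in Table~I of Ref.~\cite{He1} satisfy them.

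The scans of Refs.~\cite{He1,He2} fix $\kappa_V=1$, $\kappa_t=c_L^2$, $\kappa_T=s_L^2$ and $\tilde\kappa_{t,T}=0$. With these values, Eq.~\eqref{eq:sumrules} leaves the single point $\delta y_L=\delta y_R=0$. In class S the FCNY couplings can vary only if the flavour diagonal couplings vary with them.

\section{Constraints on the model}\label{sec:constraints}
\subsection{Perturbative unitarity bound}
We use the customary criterion: every eigenvalue of the tree-level $S$-wave matrix has modulus at most $1/2$. As in Refs.~\cite{He1,Allwicher}, we take the high-energy limit and neglect gauge couplings.

\subsubsection{UV complete models}
Let $u,w$ be unit vectors in flavour space, and put $z_a=u^\dagger Y^aw$. Let $f$ be a matrix with $\mathrm{Tr}f^\dagger f=1$. Appendix~\ref{app:four} shows that, in class G,
\begin{align}
N_c\sum_a|z_a|^2+(N_c+1)\Big|\sum_az_a^2\Big|&\le8\pi,\label{eq:pw1}\\
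N_c\sum_a|\mathrm{Tr}f^\dagger Y^a|^2&\le8\pi,\label{eq:pw2}
\end{align}
with $N_c=3$. These hold whatever the other couplings are. Since $2(\mathrm{Re}\,z)^2=|z|^2+\mathrm{Re}\,z^2$, Eq.~\eqref{eq:pw1} implies
\begin{align}
\sum_a(\mathrm{Re}\,z_a)^2\le\frac12\Big(\sum_a|z_a|^2+\Big|\sum_az_a^2\Big|\Big)\le\frac{4\pi}{N_c}.
\end{align}

Choose $u,w$ so that $u^\dagger Dw$ equals the largest singular value $\|D\|$. By Eq.~\eqref{eq:D}, $\|D\|=\sum_{a\ne0}n_a\mathrm{Re}\,z_a$, which we bound with the Cauchy--Schwarz inequality and Eq.~\eqref{eq:h}. Likewise, let $\|D\|_F^2=\sum_{ij}|D_{ij}|^2$ and choose $f=D/\|D\|_F$. Then $\|D\|_F=\sum_{a\ne0}n_a\mathrm{Tr}f^\dagger Y^a$, which we bound with Eq.~\eqref{eq:pw2}. This proves our main result:
\begin{align}\label{eq:main}
\boxed{\;\|Y-\kappa_VY^0\|\le\varepsilon,\qquad \|Y-\kappa_VY^0\|_F\le\sqrt2\,\varepsilon,\qquad
\varepsilon\equiv\sqrt{\frac{4\pi}{3}(1-\kappa_V^2)}\;.\;}
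\end{align}
It does not involve the masses, widths or number of the new scalars. The proof applies unchanged to quarks of any other charge.

Every row and column of $D$ has length at most $\|D\|$. In class S we also have $D=(1-X)D$, and row $t$ of the projector $1-X$ has length $s_L$. For any number of heavy quarks $T_j$ it follows that
\begin{align}\label{eq:rows}
\sum_j|\delta y_L^{tT_j}|^2\le\varepsilon^2,\qquad
\sum_j|\delta y_R^{tT_j}|^2\le\begin{cases}\varepsilon^2&\text{in class G},\\ s_L^2\varepsilon^2&\text{in class S}.\end{cases}
\end{align}

\subsubsection{The exact region for one singlet quark}
Take class S with one $T$ mixing with the third generation. In the $t$--$T$ sector, Eq.~\eqref{eq:XD} gives $D=b\lambda^{\mathsf T}$, where $b=(-s_L,c_L)^{\mathsf T}$ and $\lambda=(\lambda_t,\lambda_T)^{\mathsf T}$ is complex. Thus $D_{Tt}=c_L\lambda_t$, $D_{tT}=-s_L\lambda_T$ and $\|D\|=|\lambda|$. Equation~\eqref{eq:main} becomes
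\begin{align}\label{eq:ellipsoid}
\boxed{\;\frac{|\delta y_L|^2}{c_L^2}+\frac{|\delta y_R|^2}{s_L^2}\le\frac{4\pi}{3}(1-\kappa_V^2).\;}
\end{align}

The converse also holds. Suppose that the model without singlet scalars passes the four-fermion $S$-wave test at the given $m_T$ and $s_L$. Then every point of this ellipsoid is realized by a class S model that passes the same test (App.~\ref{app:sharp}). The constant $4\pi/3$ in Eqs.~\eqref{eq:main} and~\eqref{eq:ellipsoid} therefore cannot be lowered with this criterion.

\subsubsection{Simplified model with a cutoff}
Now assume nothing about the UV completion. Let the simplified model, with singlet quarks, arbitrary $Y$ and no scalar besides $h$, hold up to an energy $\Lambda\gg m_T$. The amplitudes for $\psi\bar\psi\to W_LW_L,Z_LZ_L$ grow as $\sqrt s$ unless $\kappa_VY=XM/v$. To leading order in $m_T/\Lambda$, App.~\ref{app:two} gives
\begin{align}\label{eq:cutoff}
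\Big\|\kappa_VY-\frac{XM}{v}\Big\|_F\le\frac{8\pi v}{3\Lambda}\simeq\frac{2.06~\mathrm{TeV}}{\Lambda}.
\end{align}
For $\kappa_V=1$, the right-hand side bounds $(|\delta y_L|^2+|\delta y_R|^2)^{1/2}$. These channels do not enter the unitarity bound of Ref.~\cite{He1}, because the weak couplings are switched off there.

\subsection{Constraints from Higgs physics}\label{sec:higgs}
The $T$ loop changes $hgg$ and $h\gamma\gamma$, so we use fits in which these couplings are independent parameters. Such a fit by CMS gives~\cite{CMS}
\begin{align}\label{eq:data}
\kappa_Z=1.04\pm0.07,\qquad\kappa_t=1.01^{+0.11}_{-0.10},\qquad\kappa_g=0.92\pm0.08 .
\end{align}
The HL-LHC projections are $1.6\%$ for $\kappa_V$, $2.4\%$ for $\kappa_g$, $3.4\%$ for $\kappa_t$ and $7\%$ for $\kappa_{\gamma Z}$~\cite{HL}. At $2\sigma$, with SM central values for the projection,
\begin{align}\label{eq:eps}
\text{Run 2:}\quad\kappa_V\ge0.90,\ \ \varepsilon\le0.893;\qquad\quad
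\text{HL-LHC:}\quad\kappa_V\ge0.968,\ \ \varepsilon\le0.514 .
\end{align}
The first value is conservative. The recent combination $\kappa_V=1.005\pm0.017$~\cite{Gfitter} would give $\varepsilon\le0.49$, but it assumes no new particles in the loops. Undetected Higgs decays would only raise the $\kappa_V$ needed to fit the rates. We assume that $T\to th$ does not contaminate the Higgs samples.

If $CP$ is conserved, $\kappa_T$ is measurable as well. Neglecting the bottom loop, gluon fusion gives
\begin{align}\label{eq:kg}
\kappa_g=\kappa_t+\zeta\kappa_T,\qquad
\zeta\simeq\frac{1+7m_h^2/(120m_T^2)}{1+7m_h^2/(120m_t^2)}\simeq0.97 .
\end{align}
Equation~\eqref{eq:sumrules} then determines $y_L$ and $y_R$ from $\kappa_V$, $\kappa_t$ and $\kappa_g$. This step uses no unitarity criterion.

\subsection{Constraints from EDM}
Electric dipole moments (EDMs) depend on the masses of the other scalars, whose contributions can cancel that of $h$~\cite{Matsuoka}. This subsection is therefore only an estimate. As in Ref.~\cite{He1}, we keep $h$ exchange alone.

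By Eq.~\eqref{eq:sumrules}, imaginary FCNY couplings in class S require nonzero $\tilde\kappa_{t,T}$. These enter the photon Barr--Zee diagram for the electron~\cite{BarrZee,Brod,Matsuoka}:
\begin{align}
\Big|\frac{d_e}{e}\Big|\simeq\frac{\alpha m_e\kappa_V}{12\pi^3v^2}\Big|\sum_{f=t,T}\tilde\kappa_fF\Big(\frac{m_f^2}{m_h^2}\Big)\Big|,\qquad
F(x)=x\int_0^1dz\,\frac{\log[z(1-z)/x]}{z(1-z)-x}.
\end{align}
The $Z$ diagrams are suppressed by $1-4s_W^2$ and are dropped. For $m_T=400$~GeV the two loop functions are $2.87$ and $4.39$. With $s_L=0.2$, the limit $|d_e|<4.1\times10^{-30}\,e\,$cm~\cite{JILA} gives
\begin{align}\label{eq:edm}
|\mathrm{Im}\,y_R-0.06\,\mathrm{Im}\,y_L|\lesssim10^{-4}.
\end{align}
The top EDM bound of Ref.~\cite{He1} is bilinear, $|\mathrm{Im}(y_Ry_L^*)|<0.06$, and is blind when $y_L=0$, $y_R=0$ or $y_L=y_R$. Equation~\eqref{eq:edm} is linear and covers these directions. We do not use it below.

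\section{Partial decay width formula of $h\to\gamma Z$}\label{sec:width}
\subsection{SM result}
In the normalization of Ref.~\cite{He1},
\begin{align}
\Gamma(h\to\gamma Z)=\frac{G_F\alpha^2m_h^3}{64\sqrt2\pi^3}\Big(1-\frac{m_Z^2}{m_h^2}\Big)^3\left(|\mathcal A|^2+|\mathcal B|^2\right),
\end{align}
where $\mathcal A$ and $\mathcal B$ are the $CP$-even and $CP$-odd amplitudes. In the SM $\mathcal B=0$. The $W$ and top loops contribute $12.0$ and $-0.65$, so $\mathcal A_{\rm SM}\simeq11.4$. We use $s_W^2=0.23$, for which $2/(s_Wc_W)=4.753$.

\subsection{New physics result}
Consider any number of singlet quarks mixing with the third generation, and any scalar sector of class G. By a choice of phases, $X=aa^{\mathsf T}$ with a real unit vector $a$ and $a_t=c_L$. The FCNY couplings enter only through loops with two different quarks. Appendix~\ref{app:loops} puts these loops in the form
\begin{align}\label{eq:AFC}
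\mathcal A_{\rm FC}=-\frac{2v}{s_Wc_W}\sum_{i\ne j}a_ia_jm_j\,\mathrm{Re}(Y_{ij})\,I_{ij},\qquad
\mathcal B_{\rm FC}=\frac{2v}{s_Wc_W}\sum_{i\ne j}a_ia_jm_j\,\mathrm{Im}(Y_{ij})\,J_{ij},
\end{align}
where
\begin{align}\label{eq:IJ}
&I_{ij}=\int_0^1\!d\xi\int_0^1\!dz\,\frac{z[1-2\xi(1-z)]}{\Delta_{ij}},\qquad
J_{ij}=\int_0^1\!d\xi\int_0^1\!dz\,\frac{z}{\Delta_{ij}},\nonumber\\
&\Delta_{ij}=(1-z)m_i^2+zm_j^2-z(1-z)\left[m_Z^2+\xi(m_h^2-m_Z^2)\right].
\end{align}

\subsubsection{One singlet quark in class S}
The sum rules eliminate the FCNY couplings:
\begin{align}\label{eq:elim}
\mathcal A_{\rm FC}&=-\frac{2}{s_Wc_W}\left[c_L^2(\kappa_V-\kappa_t)\,m_t^2I_{Tt}+s_L^2(\kappa_V-\kappa_T)\,m_T^2I_{tT}\right],\nonumber\\
\mathcal B_{\rm FC}&=-\frac{2}{s_Wc_W}\left[c_L^2\tilde\kappa_t\,m_t^2J_{Tt}+s_L^2\tilde\kappa_T\,m_T^2J_{tT}\right].
\end{align}
Thus $h\to\gamma Z$ depends on no Yukawa parameter beyond those of $t\bar th$ production and gluon fusion.

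To find the largest possible effect, insert $Y=\kappa_VXM/v+b\lambda^{\mathsf T}$ into Eq.~\eqref{eq:AFC} and use $|\lambda|\le\varepsilon$:
\begin{align}\label{eq:oneT}
|\mathcal A_{\rm FC}|\le\frac{2s_Lc_L}{s_Wc_W}\Big[s_Lc_L\,|m_t^2I_{Tt}+m_T^2I_{tT}|
+\varepsilon v\sqrt{c_L^2m_t^2I_{Tt}^2+s_L^2m_T^2I_{tT}^2}\,\Big].
\end{align}

\subsubsection{Any number of singlet quarks}
Let $m_T\ge400$~GeV be the lightest heavy mass. For all $i\neq j$, App.~\ref{app:loops} proves
\begin{align}\label{eq:loopbounds}
m_j|I_{ij}|\le\frac{0.64}{m_T},\qquad m_jJ_{ij}\le\frac{1.051}{m_T},\qquad |m_j^2I_{ij}+m_i^2I_{ji}|\le0.801 .
\end{align}
We also have $\sum_{i\ne j}a_i^2a_j^2=1-\sum_ia_i^4\le1-c_L^4\le2s_L^2$.

Insert $Y_{ij}=\kappa_Va_ia_jm_j/v+D_{ij}$ into Eq.~\eqref{eq:AFC}. The first term is real, and we bound it by pairing $(i,j)$ with $(j,i)$. For the second term, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:main} give $\sum_{i\ne j}|a_ia_jD_{ij}|\le\sqrt2\,s_L\|D\|_F\le2s_L\varepsilon$. Therefore
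\begin{align}\label{eq:ceiling}
\boxed{\;|\mathcal A_{\rm FC}|\le3.81\,s_L^2+6.1\,\varepsilon s_L\frac{v}{m_T},\qquad
|\mathcal B_{\rm FC}|\le10\,\varepsilon s_L\frac{v}{m_T}.\;}
\end{align}
Neither bound grows with the number of quarks or scalars.

\section{Numerical results and constraint prospects}\label{sec:num}
All numbers follow from the formulas above, with $m_t=172.74$~GeV, $m_h=125.09$~GeV and $v=246.22$~GeV. We perform no new fit. To allow a direct comparison, we use the benchmark points of Refs.~\cite{He1,He2}.

\begin{table}[h]
\begin{tabular}{l|l|cc|cc}
\hline
&&\multicolumn{2}{c|}{$(400~\mathrm{GeV},\,0.2)$}&\multicolumn{2}{c}{$(800~\mathrm{GeV},\,0.1)$}\\
Method&Input&$y_L$&$y_R$&$y_L$&$y_R$\\
\hline
Unitarity~\cite{He1}&none&5.0&5.0&5.0&5.0\\
$h\to\gamma Z$~\cite{He1}, $1\sigma$, $\mathrm{Re}\,y>0$ only&HL-LHC&$\sim3$&$\sim3$&--&--\\
$gg\to hh$~\cite{He2}&Run 2&1.7&1.7&2.5&2.5\\
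$gg\to hh$~\cite{He2}&HL-LHC&1.4&1.4&2.0&2.0\\
\hline
Class G, Eq.~\eqref{eq:rows}&Run 2&0.90&0.90&0.90&0.90\\
&HL-LHC&0.52&0.52&0.52&0.52\\
Class S, Eq.~\eqref{eq:ellipsoid}&Run 2&0.88&0.18&0.89&0.09\\
&HL-LHC&0.51&0.11&0.52&0.052\\
Class S with $CP$, Eqs.~\eqref{eq:sumrules}, \eqref{eq:kg}&Run 2&0.90&0.10&1.8&0.10\\
&HL-LHC&0.26&0.03&0.52&0.03\\
Simplified model, $\kappa_V=1$, Eq.~\eqref{eq:cutoff}&$\Lambda=5$~TeV&0.42&0.42&0.42&0.42\\
\hline
\end{tabular}
\caption{Half-widths of the allowed ranges at two points $(m_T,s_L)$. Experimental inputs are at $2\sigma$ or $95\%$ confidence level unless stated. The upper block bounds $|y_{L,R}|$, one coupling at a time. The lower block bounds $|\delta y_{L,R}|$ with all couplings varying together, except that the $CP$-conserving rows are intervals about the measured values.}\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} collects the results. For the di-Higgs rows we use the one-coupling form of the cross section in Ref.~\cite{He2}. At the two benchmark points it is
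\begin{align}
\mu_{hh}=0.808+0.372|y|^2+0.0745|y|^4,\qquad \mu_{hh}=0.951+0.128|y|^2+0.0194|y|^4 .
\end{align}
We combine it with the present limit $\mu_{hh}<2.5$~\cite{HH}, or with the projection $\mu_{hh}<1.82$ used in that paper. In the $CP$-conserving rows the errors of Sec.~\ref{sec:higgs} are added in quadrature, neglecting correlations.

At the first point the discs are centred on $(y_L,y_R)=-\kappa_V(0.137,\,0.318)$. Letting $\kappa_V$ range over $[0.90,1]$, Run~2 data give
\begin{align}
\text{class G:}\quad|y_L|<1.02,\ \ |y_R|<1.18;\qquad
\text{class S:}\quad|y_L|<1.00,\ \ 0.10<|y_R|<0.47 .
\end{align}
These hold for all phases, and they are already stronger than the HL-LHC values $1.40$ and $2.09$ of Ref.~\cite{He2}. In class S, with equal data sets, the radius for $y_R$ is about ten times smaller than the di-Higgs one. It is over forty times smaller at the HL-LHC if $CP$ is conserved. The gain for $y_L$ is a factor of two to five.

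Di-Higgs production is most sensitive when $y_L$ and $y_R$ are both large, and there its projection reaches $0.4$~\cite{He2}. In class S, the bound on $y_R$ already restricts the planes $y_L=y_R$ and $y_L=y_R^*$ to a disc of radius $0.18$. With extra doublets, the di-Higgs projection remains the stronger one along these directions.

Without a specified UV completion, Eq.~\eqref{eq:cutoff} applies. The point $y_L=y_R=1.5$, where the $h\to\gamma Z$ reach of Ref.~\cite{He1} begins, corresponds to $\Lambda\simeq0.8$~TeV. The simplified model then has no perturbative range well above the $T\bar T$ threshold.

Finally, consider $h\to\gamma Z$ at the first point. Appendix~\ref{app:loops} gives $m_t^2|I_{Tt}|\le0.198$ and $m_T^2|I_{tT}|\le0.480$, so Eq.~\eqref{eq:oneT} becomes $|\mathcal A_{\rm FC}|\le0.124+0.264\,\varepsilon$. Using Eq.~\eqref{eq:eps}, we obtain
\begin{align}
\frac{|\mathcal A_{\rm FC}|}{\mathcal A_{\rm SM}}\le
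\begin{cases}
3.2\%\ \text{(Run 2)},\quad2.3\%\ \text{(HL-LHC)}&\text{for one $T$ in class S},\\
7.3\%\ \text{(Run 2)},\quad4.8\%\ \text{(HL-LHC)}&\text{for any number of singlet quarks}.
\end{cases}
\end{align}
The second line comes from Eq.~\eqref{eq:ceiling} and holds for all $m_T\ge400$~GeV and $s_L\le0.2$. The $CP$-odd amplitude enters in quadrature and on its own shifts $\kappa_{\gamma Z}$ by at most $0.5\%$. The expected $1\sigma$ error on $\kappa_{\gamma Z}$ is $7\%$. Hence, if the HL-LHC finds $\kappa_V\ge0.968$, the FCN loops stay below one standard deviation.

\section{Summary and conclusions}\label{sec:sum}
In a renormalizable theory, the FCNY couplings can leave their gauge-determined values only if $h$ mixes with other scalars. This mixing lowers $\kappa_V$, and unitarity limits the total Yukawa strength of all those scalars together. The result is Eq.~\eqref{eq:main}, whose constant is optimal for the four-fermion $S$-wave criterion. For one singlet quark and singlet scalars, the allowed region is the ellipsoid~\eqref{eq:ellipsoid}, and the sum rules~\eqref{eq:sumrules} tie each of its points to flavour diagonal Higgs couplings.

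The bounds do not depend on the $T$ width and cover all complex directions. With existing data they improve on the $h\to\gamma Z$ projection, and on the one-parameter and marginalized di-Higgs projections. They also show that, for singlet quarks with $m_T\ge400$~GeV and $s_L\le0.2$, a significant anomaly in $h\to\gamma Z$ at the HL-LHC could not come from FCN quark loops unless $\kappa_V$ deviated too.

These are tree-level statements. Equation~\eqref{eq:main} shares the conventional nature of the criterion $|a_0|\le1/2$; replacing $1/2$ by $1$ multiplies $\varepsilon$ by $\sqrt2$. Coloured scalars, extra gauge bosons and VEVs of larger multiplets lie outside class G.

\appendix
\section{Perturbative unitarity analysis}
The $S$-wave amplitude is $a_0=\frac1{32\pi}\int_{-1}^1d\cos\theta\,\mathcal M$. At tree level it is a Hermitian matrix. If its eigenvalues lie in $[-\frac12,\frac12]$, so do those of its restriction to any subspace, and its matrix elements between unit vectors have modulus at most $\frac12$. We may therefore select channels without setting any coupling to zero.

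\subsection{Two-fermion process analysis}\label{app:two}
By the equivalence theorem, we replace the longitudinal bosons by Goldstone fields $\pi^A$, $A=1,2,3$. We restore them in the simplified model by acting with $\exp(i\pi^A\sigma^A/v)$ on the quark doublet. The terms that give growing amplitudes for $\pi\pi\to\psi\bar\psi$ are
\begin{align}
\mathcal L\supset\frac{\kappa_V}{v}h\,\partial_\mu\pi^A\partial^\mu\pi^A
+\Big[\bar\psi_L\Big(\frac{\pi^A\pi^A}{2v^2}XM-hY\Big)\psi_R+\mathrm{h.c.}\Big].
\end{align}
Quark exchange diagrams do not grow with $s$. The contact diagram contributes $iXM/v^2$. Higgs exchange contributes $(-i\kappa_Vs/v)(i/s)(-iY)=-i\kappa_VY/v$. Both multiply a spinor product of modulus $\sqrt s$. For each colour and each of the helicity states $++$ and $--$,
\begin{align}
|\mathcal M(\pi^A\pi^B\to\psi_i\bar\psi_j)|=\delta^{AB}\frac{\sqrt s}{v}|E_{ij}|,\qquad E=\kappa_VY-\frac{XM}{v},
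\end{align}
with $i$ and $j$ interchanged for one of the two helicities.

The normalized isosinglet $\pi\pi$ state supplies a factor $\sqrt{3/2}$, including the factor for identical particles. The optimal normalized sum over colour, helicity and flavour replaces $|E_{ij}|$ by $\sqrt{2N_c}\,\|E\|_F$. Hence
\begin{align}
|a_0|=\frac{\sqrt{3N_c\,s}}{16\pi v}\|E\|_F ,
\end{align}
and $|a_0|\le\frac12$ at $\sqrt s=\Lambda$ gives Eq.~\eqref{eq:cutoff}. For one flavour and no Higgs boson, this reduces to the known scale $8\pi v^2/(\sqrt{3N_c}\,m_f)$~\cite{Maltoni}.

\subsection{Four-fermion process analysis}\label{app:four}
In the massless limit, $\chi_L=u^\dagger\psi_L$ and $\chi_R=w^\dagger\psi_R$ are canonically normalized fields. A tree diagram with four external $\chi$ legs contains only the vertices
\begin{align}
-\sum_az_a\phi_a\bar\chi_L\chi_R+\mathrm{h.c.}
\end{align}
Charged scalars do not couple to $\bar\chi\chi$, and class G has no coloured scalars. Put $P=\sum_a|z_a|^2$ and $R=\sum_az_a^2$.

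The process $\chi\bar\chi\to\chi\bar\chi$ with helicities $++\to++$ needs one vertex and one conjugate vertex. Only the $s$ channel contributes. It gives $\mathcal M=-N_cP$ in the colour singlet state, and the same holds for $--\to--$.

The process $++\to--$ needs two vertices of the same type. Take all momenta incoming, with legs $1,3$ from $\bar\chi_L$ and legs $2,4$ from $\chi_R$. Up to an overall phase,
\begin{align}
\mathcal M=R\left[\delta_{12}\delta_{34}\frac{\langle12\rangle\langle34\rangle}{s_{12}}
-\delta_{14}\delta_{32}\frac{\langle14\rangle\langle32\rangle}{s_{14}}\right].
\end{align}
The deltas refer to colour, $s_{ij}=\langle ij\rangle[ji]$, and the relative sign comes from Fermi statistics. Momentum conservation gives $\langle32\rangle[21]+\langle34\rangle[41]=0$. Hence
\begin{align}
\frac{\langle12\rangle\langle34\rangle}{s_{12}}=-\frac{\langle14\rangle\langle32\rangle}{s_{14}},
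\end{align}
and this ratio is a pure phase. The two diagrams add, and the colour singlet projection gives $N_c+1$.

In the basis $(++,--)$, with the phase absorbed in the states,
\begin{align}
a_0=-\frac1{16\pi}\begin{pmatrix}N_cP&(N_c+1)R\\(N_c+1)R^*&N_cP\end{pmatrix}.
\end{align}
The eigenvalues are $-[N_cP\pm(N_c+1)|R|]/(16\pi)$, which proves Eq.~\eqref{eq:pw1}. For one real or one complex scalar with coupling $y$, we recover $y^2\le8\pi/(2N_c+1)$ and $y^2\le8\pi/N_c$. These are Eqs.~(4.7) and~(4.8) of Ref.~\cite{Allwicher}.

Next take a colour singlet $++$ state with general flavour wave function $f$. Its elastic amplitude again has only the $s$ channel, and equals $-N_c\sum_a|\mathrm{Tr}f^\dagger Y^a|^2$. This proves Eq.~\eqref{eq:pw2}.

\subsection{Models that fill the ellipsoid}\label{app:sharp}
Fix $\kappa_V<1$, put $s_\theta=\sqrt{1-\kappa_V^2}$, and take any $\lambda$ with $|\lambda|\le\varepsilon$. Let $U_L=b^{\mathsf T}\psi_L$ be the left-handed singlet quark. Add two real singlet scalars to the minimal model, with
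\begin{align}
\mathcal L&\supset-\frac{S_1+iS_2}{s_\theta}\,\bar U_L\,\lambda^{\mathsf T}\psi_R+\mathrm{h.c.},\nonumber\\
V&=g_\Phi\Big(\Phi^\dagger\Phi-\frac{v^2}2+\mu S_1\Big)^2+\frac12m_1^2S_1^2+\frac12m_2^2S_2^2 .
\end{align}
For positive $g_\Phi$ and $m_{1,2}^2$, the global minimum is at $\Phi^\dagger\Phi=v^2/2$ and $S_{1,2}=0$. The parameters $g_\Phi,\mu,m_1^2$ can produce any positive definite mass matrix for $(\phi_0,S_1)$. We choose them so that $h=\kappa_V\phi_0+s_\theta S_1$ has mass $m_h$. Then $D=b\lambda^{\mathsf T}$.

Neglect the light quark Yukawa couplings. Each remaining vertex contains one complex field, $\widetilde\Phi$ or $S_1+iS_2$, and never its conjugate. All $++\to--$ amplitudes therefore vanish. The nonzero four-fermion $S$-wave eigenvalues come from $s$-channel exchange of $\Phi$ or $S_1+iS_2$:
\begin{align}
-\frac{N_c}{8\pi}\frac{c_L^2m_t^2+s_L^2m_T^2}{v^2},\qquad-\frac{N_c}{8\pi}\frac{|\lambda|^2}{s_\theta^2}.
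\end{align}
The first is that of the minimal model. The second has modulus at most $\frac12$ exactly when $|\lambda|\le\varepsilon$.

\section{Representation and bounds of the loop functions}\label{app:loops}
Let $\delta=m_h^2-m_Z^2$ and $g_L^{tT}=X_{tT}/(2s_Wc_W)$. In terms of the standard scalar functions, define
\begin{align}
C_t&=C_0(0,m_Z^2,m_h^2,m_t^2,m_t^2,m_T^2),\qquad C_T=C_0(0,m_Z^2,m_h^2,m_T^2,m_T^2,m_t^2),\nonumber\\
K&=-\frac1\delta\Big[m_t^2C_t+m_T^2C_T+m_Z^2\frac{B_0(m_h^2,m_t^2,m_T^2)-B_0(m_Z^2,m_t^2,m_T^2)}{\delta}+1\Big].
\end{align}
The mixed loops computed in Ref.~\cite{He1} (see Ref.~\cite{Hue} for general formulas) are
\begin{align}\label{eq:He}
\mathcal A_{tT}&=-4N_cQ\,g_L^{tT}v\left[m_t\,\mathrm{Re}\,y_L\left(\tfrac12C_t+K\right)+m_T\,\mathrm{Re}\,y_R\left(\tfrac12C_T+K\right)\right],\nonumber\\
\mathcal B_{tT}&=-2N_cQ\,g_L^{tT}v\left[m_t\,\mathrm{Im}\,y_L\,C_t-m_T\,\mathrm{Im}\,y_R\,C_T\right].
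\end{align}

Write $\Delta=\Delta_{tT}$, and let $\langle\cdots\rangle$ denote the integral over $\xi$ and $z$ on the unit square. Feynman parametrization gives $C_T=-\langle z/\Delta\rangle$ and $C_t=-\langle(1-z)/\Delta\rangle$. The difference quotient of $B_0$ is the mean of its derivative, namely $\langle z(1-z)/\Delta\rangle$. Therefore
\begin{align}
K=\frac1\delta\Big\langle\frac{(1-z)m_t^2+zm_T^2-z(1-z)m_Z^2-\Delta}{\Delta}\Big\rangle
=\Big\langle\frac{\xi z(1-z)}{\Delta}\Big\rangle .
\end{align}
It follows that $C_T=-J_{tT}$ and $\frac12C_T+K=-\frac12I_{tT}$. The substitution $z\to1-z$ gives the same relations with $t\leftrightarrow T$. Each pair of quarks contributes separately, and summing Eq.~\eqref{eq:He} over pairs gives Eq.~\eqref{eq:AFC}.

To bound the integrals, put $d=(1-z)m_i^2+zm_j^2$ and
\begin{align}
I^0_{ij}=\int_0^1\frac{z^2\,dz}{d},\qquad J^0_{ij}=\int_0^1\frac{z\,dz}{d}.
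\end{align}
The identity $d-z(1-z)(m_i+m_j)^2=[(1-z)m_i-zm_j]^2$ gives $d/\eta\le\Delta_{ij}\le d$, where
\begin{align}
\eta=\Big[1-\frac{m_h^2}{(m_t+m_T)^2}\Big]^{-1}\le1.0501\qquad(m_T\ge400~\mathrm{GeV}).
\end{align}
The factor $1-2\xi(1-z)$ has modulus at most one, and its average over $\xi$ is $z$. Hence
\begin{align}\label{eq:rem}
|I_{ij}-I^0_{ij}|\le(\eta-1)J^0_{ij},\qquad0<J_{ij}\le\eta J^0_{ij}.
\end{align}

If $m_j\ge m_i$, then $d\ge zm_j^2$ gives $m_jI^0_{ij}\le1/(2m_j)$ and $m_jJ^0_{ij}\le1/m_j$. If $m_j<m_i$, then $d\ge2m_im_j\sqrt{z(1-z)}$ gives $m_jI^0_{ij}\le3\pi/(16m_i)$ and $m_jJ^0_{ij}\le\pi/(4m_i)$. The larger of the two masses is at least $m_T$. In both cases, therefore,
\begin{align}
m_jI^0_{ij}\le\frac{3\pi}{16m_T},\qquad m_jJ^0_{ij}\le\frac1{m_T}.
\end{align}
Moreover,
\begin{align}
m_j^2J^0_{ij}+m_i^2J^0_{ji}=1,\qquad
m_j^2I^0_{ij}+m_i^2I^0_{ji}=\int_0^1dz\,\frac{z^2m_j^2+(1-z)^2m_i^2}{d}\le\int_0^1dz\,\max(z,1-z)=\frac34 .
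\end{align}
Together with Eq.~\eqref{eq:rem}, these prove Eq.~\eqref{eq:loopbounds}.

For one $T$, with $r=m_t^2/m_T^2$, the integrals are elementary:
\begin{align}
m_T^2I^0_{tT}&=\frac{(1-r)(1-3r)-2r^2\log r}{2(1-r)^3},\qquad
m_t^2I^0_{Tt}=-r\,\frac{(1-r)(3-r)+2\log r}{2(1-r)^3},\nonumber\\
m_T^2J^0_{tT}&=1-m_t^2J^0_{Tt}=\frac{1-r+r\log r}{(1-r)^2}.
\end{align}
The first line reproduces the heavy quark expansion in Ref.~\cite{He1}. At $m_T=400$~GeV the three expressions equal $0.4413$, $0.1853$ and $0.7560$. Equation~\eqref{eq:rem} then gives $m_T^2|I_{tT}|\le0.480$ and $m_t^2|I_{Tt}|\le0.198$.

\end{document}
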